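\documentclass[10pt,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Nitrogen-assisted nuclear-nuclear gates beyond the limit of a dissipatively stabilized mediator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a gate between two weakly coupled nuclear spins near a nitrogen vacancy (NV) center whose error is set by the strong hyperfine coupling $G$ of the nitrogen instead of their own weak coupling $g$. Schemes that reset the electron spin reach an error of order $\Gamma/g^2T$, where $\Gamma$ is the electron relaxation rate and $T$ the gate time. We prove that no driving, measurement or feedback improves this scaling when the electron is the only ancilla. We then show that the nitrogen and one spare carbon reduce the error to order $\Gamma/G^2T$, without encoding or postselection. For kHz couplings, $(G/g)^2$ is about $10^6$. When the nuclei also decohere, the error at cooperativity $\mathcal C$ falls from order $\mathcal C^{-1/2}$ to order $(\mathcal C^{-1}+g^2/G^2)\ln\mathcal C$. All bounds are derived from the full master equation, assuming ideal pulses, resets and readout.
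\end{abstract}
\maketitle

\emph{Introduction ---}
Nuclear spins around an NV center form long-lived quantum registers whose gates are mediated by the electron spin \cite{Taminiau,Waldherr,Bradley}. At room temperature the electron relaxes within milliseconds, which is a serious obstacle for nuclei with kHz couplings. Chen, Schwarz and Plenio showed that a detuned and periodically reset electron can mediate a gate that lasts much longer than its own lifetime \cite{Chen}. The method was extended to heteronuclear pairs \cite{Jiang}, and Le \emph{et al.} recently developed a pulsed reset scheme for general mediator noise \cite{Le}. All these schemes trade time for fidelity at the same rate. With hyperfine coupling $g$ and relaxation rate $\Gamma$, a gate of duration $T$ has an error of order $\Gamma/g^2T$. Since nuclear coherence limits $T$, electron relaxation still limits the fidelity.

Here we show that this trade-off is unavoidable for the electron alone, and that spins already present in the register overcome it. We use the electron to couple each $^{13}$C spin to the nitrogen nucleus, whose coupling $G$ is about a thousand times larger. The electron follows long, thin closed loops on its Bloch sphere, so that its relaxation dephases the nitrogen and hardly disturbs the carbons. The nitrogen then serves as a meter for the parity of the carbons. Dephasing of a meter only produces wrong readings, which a majority vote removes. The parity measurement in turn gives a deterministic gate with an error of order $\Gamma/G^2T$.

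\emph{Master equation and controls ---}
As in Ref.~\cite{Chen} we keep two levels of the electron, with Pauli operators $\sigma_k$. Nucleus $j$ has Pauli operators $X_j,Y_j,Z_j$, with $Z_j$ along its hyperfine vector $\vec A_j$. Absorbing single-spin terms into the controls, we have
\begin{equation}
\begin{split}
\dot\rho&=-i[H,\rho]+\frac{\Gamma}{4}\sum_{k=x,y,z}(\sigma_k\rho\sigma_k-\rho),\\
H&=\sigma_z\sum_jg_jZ_j,\qquad g_j=|\vec A_j|/4 .
\end{split}
\label{model}
\end{equation}
This describes relaxation to the unpolarized state with $T_1=T_2=1/\Gamma$.

A protocol may rotate any single spin and may apply any measurement or reset to the electron. These operations are instantaneous and ideal, and each may depend on all earlier outcomes. We also allow limits of such sequences. These include continuous driving, and rapid $\pi$ pulses on a nucleus that scale its coupling by any factor in $[-1,1]$.

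The data are stored in nuclei 1 and 2, and $g=\min(g_1,g_2)$. The target is $U=e^{-i\Phi Z_1Z_2}$, which for $\Phi=\pi/4$ is a controlled-$Z$ (CZ) gate up to local rotations. The error $\varepsilon$ is the infidelity of the output when each data spin starts maximally entangled with a reference qubit. The average gate infidelity is $4\varepsilon/5$ \cite{Nielsen}.

\emph{Limit of electron-only gates ---}
We call a protocol electron-only if it uses no nuclei besides 1 and 2. The control sequences of Refs.~\cite{Chen,Jiang,Le} are of this kind. Every electron-only CZ gate of duration at most $T$ obeys
\begin{equation}
\varepsilon\ \ge\ \min\Big\{10^{-4},\ \frac{\Gamma}{50\,g^2T}\Big\}.
\label{limit}
\end{equation}
Suppose that each nucleus also depolarizes, in the form of Eq.~(\ref{model}), at a rate $\gamma\le\Gamma$. Then for any duration
\begin{equation}
\varepsilon\ \ge\ \min\Big\{10^{-4},\ \frac{1}{60\sqrt{\mathcal C}}\Big\},\qquad
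\mathcal C=\frac{g^2}{\Gamma\gamma}.
\label{limitC}
\end{equation}
Both bounds also hold for the complete flip-flop (iSWAP) gate, and with any additional Markovian noise on the electron.

The proof is in Sec.~S1 of the Supplemental Information. Its idea is that the nuclei become entangled at a rate of at most $g\sqrt\xi$, where $\xi$ measures the entanglement of the electron. Meanwhile the bath learns about the data at a rate of order $\Gamma\xi$. A gate needs $\xi\gtrsim(gT)^{-2}$ on average, which gives Eq.~(\ref{limit}). A related argument bounds the excited-state population needed to entangle two optically driven systems \cite{Wesenberg}.

The known schemes attain this scaling. In Ref.~\cite{Chen}, a detuning $\Delta$ gives $T\sim\Delta/g^2$ and $\varepsilon\sim\Gamma/\Delta$. For the noise of Eq.~(\ref{model}), equal couplings and perfect resets, the leading-order error and duration formulas of Ref.~\cite{Le} combine to
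\begin{equation}
\varepsilon\simeq\frac{5\pi^2}{12}\,\frac{\Gamma}{g^2T}.
\label{known}
\end{equation}
Better control of these three spins can therefore gain only a constant factor.

\emph{Quantum gate implementation ---}
We now add the nitrogen $N$, with coupling $G\ge g$, and a spare carbon 3, with $g_3\ge g$. We scale all three carbon couplings to $g$. Spin 3 is prepared beforehand in the eigenstate $|+\rangle$ of $X_3$. The gate has three steps:
(1) Measure the parity $\mathcal P=Z_1Z_2Z_3$, with result $m=\pm1$.
(2) Apply $e^{-im\Phi Z_3}$.
(3) Measure $X_3$, and apply $Z_1Z_2$ if the result is $-1$.

After step 1 we have $Z_3=mZ_1Z_2$, so step 2 applies $U$. Step 3 disentangles spin 3 and leaves it in a known state for the next gate. This circuit is a standard way of obtaining gates from parity measurements \cite{Beenakker,Litinski}.

The difficulty lies in step 1. If the electron itself is the meter, one flip at an unknown time gives the data a large random phase, and repetition makes this worse. We use the nitrogen instead. In one \emph{round} we prepare $N$ in $|+\rangle$ and apply $e^{-i\pi Z_NZ_i/4}$ for $i=1,2,3$. Local rotations turn these into CZ gates, after which $X_N=\mathcal P$. We read $X_N$ through the electron, and take for $m$ the majority of an odd number $n$ of rounds. Step 3 is decided by a majority of $n'$ readings.

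Let $q$ and $q'$ bound the probability of a wrong reading in steps 1 and 3. Let $P_n(q)$ be the probability that most of $n$ independent readings are wrong. Then (Sec.~S2)
\begin{equation}
\varepsilon\le\eta+P_n(q)+P_{n'}(q').
\label{budget}
\end{equation}
Here $\eta$ is the infidelity that the $n$ rounds cause on the carbons when $Z_N$ has a definite, randomly chosen value in each round. In particular, nitrogen dephasing does not contribute to $\eta$.

It remains to couple $N$ to carbon $i$. Write $R_k(\varphi)=e^{-i\varphi\sigma_k/2}$. With the other nuclei decoupled, free evolution between electron pulses produces $R_k(\varphi Z_j)$ in a time $|\varphi|/2g_j$. Four such rotations form a \emph{loop},
\begin{multline}
R_x(-\beta'Z_i)\,R_y(-\alpha'Z_N)\,R_x(\beta Z_i)\,R_y(\alpha Z_N)\\
=e^{-i\chi\sigma_zZ_NZ_i},
\label{loop}
\end{multline}
which is an exact identity when
\begin{equation}
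\begin{gathered}
\tan\alpha'=\frac{\tan\alpha}{\cos\beta},\qquad \sin\beta'=\cos\alpha\sin\beta,\\
\tan2\chi=\sin\alpha\tan\beta .
\end{gathered}
\label{angles}
\end{equation}
We reset the electron to $\sigma_z=+1$ before each loop and apply $M=\pi/4\chi$ loops.

For $\alpha=\beta\ll1$ this reduces to the four-pulse sequence of Ref.~\cite{Le}. We instead give the two nuclei equal interaction times, so that
\begin{equation}
\beta=\alpha g/G .
\label{thin}
\end{equation}
A relaxation event then dephases the nitrogen with a probability of order $\alpha^2$, and the carbon with a probability of order $\beta^2$ only.

\emph{Enhanced gate fidelity ---}
A round lasts a time of order $1/g\alpha$ and contains of order $\Gamma/g\alpha$ relaxation events. Section~S3 shows, including any number of events, that
\begin{equation}
q=O\Big(\frac{\Gamma\alpha}{g}\Big),\qquad
\eta=O\Big(\frac{n\Gamma g\alpha}{G^2}\Big).
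\label{qeta}
\end{equation}
Choosing $\alpha$ of order $n/gT$ gives our main result. There is an absolute constant $K$ with the following property. Let $g,\Gamma\le G$, let $n$ be odd, and let $T\ge KnT_0$, where $T_0=\max(1/g,\Gamma/g^2)$. Then for every $\Phi$ the gate can be performed within a time $T$ with
\begin{equation}
\varepsilon\ \le\ \Big(\frac{Kn\Gamma}{g^2T}\Big)^{(n+1)/2}+\frac{Kn^2\Gamma}{G^2T}.
\label{main}
\end{equation}

Three rounds already give $\limsup_{T\to\infty}\varepsilon T\le9K\Gamma/G^2$. By Eq.~(\ref{limit}), this improves on every electron-only protocol by a factor of order $(G/g)^2$.

The gain does not require very long gates. If $n$ is the largest odd integer not exceeding $T/eKT_0$, the first term of Eq.~(\ref{main}) falls exponentially with $T$. Alternatively, let $n$ be the smallest odd integer with $n\ge1+4\ln(G/g)$. For all $T\ge eKnT_0$ the first term is then at most $Kn\Gamma/G^2T$, so that
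\begin{equation}
\varepsilon=O\Big(\frac{\Gamma\ln^2(eG/g)}{G^2T}\Big).
\label{log}
\end{equation}
These statements include the regime $\Gamma\gg g$, in which the electron relaxes many times per hyperfine period of the carbons.

Depolarization of the four nuclei adds at most $3\gamma T$ to the error, since this bounds the probability of any nuclear Pauli error. For $g\le\Gamma\le G$ and large $\mathcal C$, the choice $n\approx2\ln\mathcal C$ and $T=eKnT_0$ gives
\begin{equation}
\varepsilon=O\Big[\Big(\frac1{\mathcal C}+\frac{g^2}{G^2}\Big)\ln\mathcal C\Big].
\label{coop}
\end{equation}
Up to $\mathcal C\sim(G/g)^2$ this is a quadratic improvement on Eq.~(\ref{limitC}), apart from the logarithm.

Several ingredients of the scheme are known. Aliferis and Preskill built gates from repeated parity measurements, assuming hardware with biased noise \cite{Aliferis}. Repeated parity measurements have recently been proposed for nuclear qubits as well \cite{Witzel,Vaknin}, relying on well-preserved electron polarization or on biased Bell pairs. In superconducting circuits, additional levels or cat states keep the errors of a meter away from the data \cite{Rosenblum,Puri}. A strongly coupled spectator can protect an idle qubit from a classical fluctuator \cite{Song}, and the nitrogen is routinely used for repetitive readout \cite{Neumann}. The new step here is to create a noise bias of order $(G/g)^2$ from a completely depolarizing mediator, and to use it to pass a proven limit on the gate error.

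\emph{Application to a weakly coupled register ---}
For $\Gamma\lesssim g$ it is efficient to take $\alpha=\alpha'=\pi/2$, for which $\beta'=0$. The loop then closes for every $\beta$, and all three carbons can be coupled at once. It consists of a rotation by the nitrogen lasting $t_0=\pi/4G$, an interaction with the carbons lasting $\tau$, and the inverse rotation. We fix $\tau$ by
\begin{equation}
Me^{-\Gamma t_0}\,\frac{1-e^{-\Gamma\tau}}{\Gamma}=\frac{\pi}{4g}.
\label{calib}
\end{equation}
This version is exactly solvable (Sec.~S4), and
\begin{equation}
\begin{split}
\eta&\le6nM\Gamma g^2\tau^2(t_0+\tau/3),\\
1-2q&\simeq e^{-\Gamma[M(\tau+t_0)+2t_0]}.
\end{split}
\label{explicit}
\end{equation}
In step 3 the electron can read spin 3 directly, because the data are decoupled. Each reading takes $\pi/4g$ and has $1-2q'=e^{-\pi\Gamma/4g}$.

We take $|\vec A_i|=(2\pi)2$~kHz and $1/\Gamma=1$~ms, the scales used in Ref.~\cite{Chen}. A $^{15}$N nucleus has a coupling of $(2\pi)3.03$~MHz \cite{Felton}, so $t_0=0.165~\mu$s. Table~\ref{tab} evaluates the resulting bounds.

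\begin{table}[h]
\caption{Bounds from Eqs.~(\ref{budget}) and (\ref{explicit}). The last column is the error of the electron-only scheme of Ref.~\cite{Le} at the same duration. The entries follow from the closed formulas; no simulation is involved.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$M$&$\tau$ ($\mu$s)&$n$&$n'$&$T$ (ms)&$\varepsilon\le$&Eq.~(\ref{known})\\
\hline
125&2.00&15&17&8.7&$5.3\times10^{-4}$&$4.8\times10^{-2}$\\
1500&0.167&41&25&37&$3.0\times10^{-5}$&$1.1\times10^{-2}$
\end{tabular}
\end{ruledtabular}
\end{table}

At $T=37$~ms the error is more than 300 times smaller than Eq.~(\ref{known}). It is also below $5.4\times10^{-5}$, which by Eq.~(\ref{limit}) no electron-only protocol can reach in this time. For orientation, Ref.~\cite{Chen} reports an average fidelity of $0.994$ on the same time scale, for a flip-flop gate with somewhat different couplings and noise.

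These numbers refer to the ideal controls stated above. The second row needs a reset every $0.5~\mu$s, whereas optical pumping takes about $2~\mu$s in the estimate of Ref.~\cite{Le}. Both rows assume that the carbons can be decoupled during $t_0$, which is beyond usual radio-frequency control. Readout errors and optical dephasing of the nitrogen only increase $q$ and $q'$. Imperfect resets and nitrogen flips would add to $\eta$, and are not included.

\emph{Conclusion ---}
We have shown that $\Gamma/g^2T$ is the optimal error scaling for a nuclear-nuclear gate mediated by a relaxing electron alone. With the nitrogen as a meter and one spare carbon, the weak coupling in this expression is replaced by the strong one. The construction applies to any resettable mediator that has one strongly coupled, long-lived neighbor. Whether further ancillas can improve on $\Gamma/G^2T$ remains open, and we claim no improvement of the sensing protocol of Ref.~\cite{Chen}.

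\section*{Supplemental Information}

\subsection*{S1. Proof of Eqs.~(\ref{limit}) and (\ref{limitC})}

\emph{Trajectories.}
Let $g=g_1$ without loss of generality, and let $R=R_1R_2$ be the reference qubits. We resolve the initial electron state into pure states, and all electron operations into individual Kraus operators. Any additional electron noise is treated as such an operation.

For $0<\kappa<1$ let $\mathcal M_k$ be the measurement with Kraus operators $[(1\pm\kappa\sigma_k)/2]^{1/2}$. Averaged over outcomes,
\[
\mathcal M_k(\rho)-\rho=\tfrac12\big(1-\sqrt{1-\kappa^2}\big)(\sigma_k\rho\sigma_k-\rho).
\]
The dissipator in Eq.~(\ref{model}) is therefore reproduced exactly by applying each $\mathcal M_k$ at the Poisson rate $\Gamma_\kappa/\kappa^2$, where $\Gamma_\kappa=\Gamma(1+\sqrt{1-\kappa^2})/2$.

Conditioned on all outcomes, whether or not the controller knows them, the total state $\Psi$ is pure. We write $\E$ for the average over trajectories, and follow
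\[
d=\|\rho_R-\tfrac14\|_2,\qquad h=\min\{\tfrac12,\,1-\lambda\}.
\]
Here $\|\cdot\|_2$ is the Hilbert-Schmidt norm, and $\lambda$ is the largest eigenvalue of the state $\rho_A$ of $A=(1,R_1)$. Initially $d=h=0$.

\emph{Final values.}
Let $\Pi$ project the nuclei and $R$ onto the ideal output. Put $\epsilon=1-\langle\Psi|\Pi|\Psi\rangle$ at the end of a trajectory, so that $\E\epsilon=\varepsilon$. The state $\rho_A$ is within trace distance $\sqrt\epsilon$ of its ideal value, which has $\lambda\le1/2$ for CZ and iSWAP. Hence
\begin{equation}
\E h_{\rm end}\ge\tfrac12-\sqrt\varepsilon .
\label{hend}
\end{equation}

For $d>0$ put $W=(\rho_R-\frac14)/d$, so that $d=\langle W\rangle$. This operator is traceless with $\|W\|_2=1$. It follows that $\|W\|\le\sqrt3/2$, $\Pi W\Pi=0$ and $\|W\Pi\|=1/2$. Splitting $\Psi$ with $\Pi$ and using the Cauchy-Schwarz inequality,
\[
d\le\sqrt{\epsilon(1-\epsilon)}+\tfrac{\sqrt3}{2}\epsilon\le\sqrt{7\epsilon/4}.
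\]
Thus
\begin{equation}
\E d_{\rm end}^2\le7\varepsilon/4 .
\label{dend}
\end{equation}

\emph{Growth of $h$.}
Local rotations leave $h$ unchanged. Electron measurements leave the mean of $\rho_A$ unchanged, and $h$ is concave in $\rho_A$, so they cannot increase $\E h$.

For the Hamiltonian evolution, use the Schmidt decomposition with respect to the electron,
\[
\Psi=\sqrt{1-u}\,|0\rangle\phi_0+\sqrt u\,|1\rangle\phi_1,\qquad u\le\tfrac12,
\]
and define $\xi=4u(1-u)$. Let $|v\rangle$ be an eigenvector of $\rho_A$ with eigenvalue $\lambda$. The right derivative of $\lambda$ is at least
\[
\langle v|\dot\rho_A|v\rangle=g\langle O\sigma_z\rangle,\qquad O=i[Z_1,|v\rangle\langle v|].
\]
Here $\|O\|\le1$, and $\langle O\rangle=0$ because $|v\rangle\langle v|$ commutes with $\rho_A$.

Let $\vartheta$ be the angle between the $z$ axis and the Schmidt axis, and let $O_{jk}=\langle\phi_j|O|\phi_k\rangle$. Using $\langle O\rangle=0$,
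\[
|\langle O\sigma_z\rangle|\le\tfrac12\xi|\cos\vartheta||O_{00}-O_{11}|+\sqrt\xi\,|\sin\vartheta||O_{01}| .
\]
The eigenvalues of the matrix $O_{jk}$ lie in $[-1,1]$, so $\frac14(O_{00}-O_{11})^2+|O_{01}|^2\le1$. Since $\xi\le\sqrt\xi$, we obtain
\begin{equation}
\dot h\le g\sqrt\xi .
\label{hrate}
\end{equation}

\emph{Growth of $d^2$.}
Unitary evolution leaves $\rho_R$ unchanged, and measurements leave its mean unchanged. Hence $d^2$ never decreases on average. Put $r_k=\langle\sigma_k\rangle$ and
\[
D_k=\Tr_{e12}(\sigma_k|\Psi\rangle\langle\Psi|)-r_k\rho_R .
\]
The outcomes of $\mathcal M_k$ have probabilities $(1\pm\kappa r_k)/2$ and shift $\rho_R$ by $\pm\kappa D_k/(1\pm\kappa r_k)$. They raise the mean of $d^2$ by at least $\kappa^2\|D_k\|_2^2$. So $d^2$ grows at a mean rate of at least $\Gamma_\kappa\sum_k\|D_k\|_2^2$.

This sum is invariant under rotations of the axes, and we evaluate it in the Schmidt basis. Regard $\phi_j$ as a $4\times4$ matrix $V_j$. Its nuclear state is $Q_j=V_jV_j^\dagger$, and its reference state is $S_j=V_j^\dagger V_j$ up to transposition. The longitudinal component of $D$ is $2u(1-u)(S_0-S_1)$. The two transverse components contribute $\xi\|V_0^\dagger V_1\|_2^2$ to the sum. With $x=\|S_0-S_1\|_2\le\sqrt2$,
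\[
\sum_k\|D_k\|_2^2=\xi\big[\Tr Q_0Q_1+u(1-u)x^2\big].
\]

We now use the absence of other nuclei. It implies that $Q_j$ and $S_j$ are matrices of the same size with the same spectrum. Since $\rho_R=(1-u)S_0+uS_1$,
\begin{align*}
\Tr Q_0Q_1&\ge\tfrac14-\|S_0-\tfrac14\|_2\,\|S_1-\tfrac14\|_2\\
&\ge\tfrac14-(d+ux)\big(d+(1-u)x\big).
\end{align*}
Therefore, as long as $d\le1/25$,
\begin{equation}
\sum_k\|D_k\|_2^2\ge\xi\big(\tfrac14-d^2-\sqrt2\,d\big)\ge0.19\,\xi .
\label{drate}
\end{equation}

\emph{Combining the bounds.}
Let $t_*$ be the first time at which $d>1/25$, or the end of the protocol if this never happens. Since $d^2$ is a bounded submartingale, Eq.~(\ref{dend}) gives $\E d^2(t_*)\le7\varepsilon/4$. By Markov's inequality, the threshold is crossed with probability at most $1094\varepsilon$.

Because $0\le h\le1/2$, Eqs.~(\ref{hend}) and (\ref{hrate}) give, for $\varepsilon\le10^{-4}$,
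\begin{equation}
g\,\E\int_0^{t_*}\!\sqrt\xi\,dt\ \ge\ \tfrac12-\sqrt\varepsilon-547\varepsilon\ \ge\ 0.435 .
\label{needed}
\end{equation}
Equation~(\ref{drate}) and the Cauchy-Schwarz inequality then yield
\[
\frac{7\varepsilon}{4}\ge0.19\,\Gamma_\kappa\,\E\int_0^{t_*}\!\xi\,dt
\ge0.19\,\Gamma_\kappa\frac{0.435^2}{g^2T}.
\]
The error does not depend on $\kappa$. Letting $\kappa\to0$ gives $\varepsilon\ge0.0205\,\Gamma/g^2T$, which proves Eq.~(\ref{limit}). The bound is independent of the number of operations, so it also holds for limits of protocols.

\emph{Nuclear noise.}
We resolve nuclear depolarization into weak measurements in the same way, with $\gamma_\kappa=\gamma\Gamma_\kappa/\Gamma$. A measurement inside $A$ also cannot increase $\E h$, because $\lambda$ can equally be computed from the complement of $A$. Thus Eq.~(\ref{needed}) remains valid.

Let $F_k=\Tr_{e12}(\sigma_k^{(1)}|\Psi\rangle\langle\Psi|)$, where $\sigma^{(1)}_k$ are the Pauli operators of nucleus 1. Then
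\[
\sum_k\|F_k\|_2^2=2\Tr\rho_{1R}^2-\Tr\rho_R^2\ge(1-u)^2-\tfrac14-d^2 .
\]
Here we used $\Tr\rho_{1R}^2=\Tr\rho_{e2}^2$, and the fact that $\rho_{e2}$ has a $2\times2$ diagonal block of trace $1-u$.

The analogue of $D_k$ is $D_k'=F_k-\langle\sigma_k^{(1)}\rangle\rho_R$. For $u\le1/5$ and $d\le1/25$, the triangle inequality gives
\[
\sum_k\|D_k'\|_2^2\ge\big(\sqrt{0.3884}-\sqrt{0.2516}\big)^2>\tfrac1{70}.
\]
For $u>1/5$ we have $\xi>0.64$, so half of the electron contribution already exceeds $\gamma_\kappa/70$. In both cases $d^2$ grows at a mean rate of at least
\[
0.095\,\Gamma_\kappa\xi+\gamma_\kappa/70\ \ge\ 0.073\sqrt{\Gamma_\kappa\gamma_\kappa\xi}.
\]
Inserting Eq.~(\ref{needed}) and letting $\kappa\to0$ gives $\varepsilon\ge0.018\sqrt{\Gamma\gamma}/g$. This proves Eq.~(\ref{limitC}).

\subsection*{S2. Proof of Eq.~(\ref{budget})}

\emph{Preparing and reading the nitrogen.}
With the carbons decoupled, reset the electron, apply $R_y(\pi X_N/2)$ and measure $\sigma_x$. This takes $t_0=\pi/4G$ and conserves $X_N$. It reports the wrong value with probability $\delta_0=(1-e^{-\Gamma t_0})/2$, whatever the true value.

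For $\Gamma\le G$ we have $\delta_0<0.28$. By Chebyshev's inequality, a majority of such readings filling a time $t\ge t_0$ has error
\begin{equation}
\delta=O(\delta_0t_0/t)=O(\Gamma/G^2t).
\label{readout}
\end{equation}

To prepare $N$, we apply $X_N$ with probability $1/2$, read $X_N$, and apply $Z_N$ if the result is $-1$. The nitrogen is then in $|+\rangle$, or with probability $\delta$ in $|-\rangle$, independently of the carbons. Each round has its own preparation and its own readout.

\emph{Wrong readings.}
A round conserves the values $z=(z_1,z_2,z_3)$ of the $Z_i$. For fixed $z$, let $\mu$ be the nitrogen coherence after the loops divided by its noiseless value. The rounds give wrong readings independently, each with probability
\begin{equation}
\tfrac12\big[1-(1-2\delta)^2\re\mu\big].
\label{q}
\end{equation}
We let $q$ bound this over all $z$.

\emph{Fidelity.}
Let $\psi$ be the input state of the carbons and references. Let $\psi_m=(1+m\mathcal P)\psi/\sqrt2$ be the ideal state after step 1, and $\omega_m$ the actual unnormalized state when the majority is $m$.

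Summing over all readings amounts to tracing out $N$ after each round. Since $Z_N$ is conserved during the loops, it then acts as an independent fair sign $s$ in each round. For given signs, the carbons undergo a power of $\mathcal P$ together with an error channel that is diagonal in $z$. We define $\eta$ as the infidelity of this error channel on $\psi$, averaged over the signs.

The projector $\sum_m|\psi_m\rangle\langle\psi_m|$ commutes with $\mathcal P$ and contains $\psi$ in its range. Hence
\[
\sum_m\langle\psi_m|(\omega_++\omega_-)|\psi_m\rangle\ge1-\eta .
\]
The sum $\sum_m\langle\psi_m|\omega_{-m}|\psi_m\rangle$ is at most the probability that the majority differs from the parity. Therefore
\[
\sum_m\langle\psi_m|\omega_m|\psi_m\rangle\ge1-\eta-P_n(q).
\]

The readings of step 3 conserve $X_3$ and do not act on the data. Once spin 3 is traced out, they equal an ideal measurement whose result is misreported with probability at most $P_{n'}(q')$. Ideal steps 2 and 3 take $\psi_m$ to the target with certainty. So the fidelity is at least $[1-P_{n'}(q')][1-\eta-P_n(q)]$, which proves Eq.~(\ref{budget}).

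\subsection*{S3. Proof of Eqs.~(\ref{loop}), (\ref{qeta}) and (\ref{main})}

\emph{The loop.}
First take $Z_N=Z_i=1$. As rotations of the Bloch sphere, $R_x(\beta)R_y(\alpha)$ and $R_y(\alpha')R_x(\beta')R_z(2\chi)$ both send the $z$ axis to
\[
(\sin\alpha,\ -\cos\alpha\sin\beta,\ \cos\alpha\cos\beta).
\]
Their middle rows are
\begin{gather*}
(\sin\alpha\sin\beta,\ \cos\beta,\ -\cos\alpha\sin\beta),\\
(\cos\beta'\sin2\chi,\ \cos\beta'\cos2\chi,\ -\sin\beta'),
\end{gather*}
and these agree by Eq.~(\ref{angles}). The rotations are therefore equal, and continuity from $\alpha=\beta=0$ fixes the sign in SU(2). Reversing $\alpha$ reverses $\alpha'$ and $\chi$. Reversing $\beta$ reverses $\beta'$ and $\chi$. This proves Eq.~(\ref{loop}).

From here on $\alpha$ is below a small absolute constant, Eq.~(\ref{thin}) holds, and all implied constants are absolute. Then
\[
\bar\alpha=\alpha+\alpha'\le3\alpha,\qquad \bar\beta=\beta+\beta'\le2\beta,
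\]
and $M=\Theta(1/\alpha\beta)$. A loop lasts $O(\alpha/G)$, so $M$ loops last $O(1/g\alpha)$. The noise consists of Pauli errors arriving at the rate $3\Gamma/4$. A loop contains at least one error with probability $p=O(\Gamma\alpha/G)$.

\emph{Carbon coherence.}
For a given error history, let $v_{sz}$ be the final electron state when $Z_N=s$ and $Z_i=z$. At $s=+1$, a loop multiplies the carbon coherence by the mean of $\langle v_{+-}|v_{++}\rangle$. This equals
\[
c=(1-p)e^{-2i\chi}+pc',
\]
where $c'$ is the mean conditioned on at least one error.

The two evolutions differ only in the sign of the carbon rotations. Thus $\|v_{++}-v_{+-}\|\le\bar\beta$ for every history, and
\begin{equation}
1-\re c'\le\bar\beta^2/2 .
\label{rec}
\end{equation}

To bound $\im c'$, multiply the nitrogen angles by $x$ and the carbon angles by $y$, keeping all times fixed. Conjugation by $\sigma_z$ reverses all angles. It also fixes the initial state, and changes each Pauli error by at most a sign. Hence $c'(-x,-y)=c'(x,y)$. Since $c'(x,-y)=c'(x,y)^*$, we get $c'(-x,y)=c'(x,y)^*$.

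It follows that $\im c'$ vanishes on both axes $x=0$ and $y=0$. Differentiating the products of unitaries in the bra and the ket gives $|\partial_x\partial_yc'|\le\bar\alpha\bar\beta$. Integration over the unit square yields
\begin{equation}
|\im c'|\le\bar\alpha\bar\beta .
\label{imc}
\end{equation}
The same symmetry shows that the multiplier at $s=-1$ is $c^*$.

By Eqs.~(\ref{rec}) and (\ref{imc}) and $\chi=O(\alpha\beta)$, the number $1-ce^{2i\chi}$ has real part $O(p\beta^2)$ and imaginary part $O(p\alpha\beta)$. Also $|c|\le1$. Thus $(ce^{2i\chi})^M=e^{-\zeta}$, with
\[
0\le\re\zeta=O(pg/G),\qquad \im\zeta=O(p).
\]

In each round a carbon therefore suffers a $Z$ error with probability at most $\re\zeta/2$, and a rotation $e^{-isZ_i\im\zeta/2}$. The signs $s$ of different rounds are independent, so the mean square angles add. This gives
\[
\eta\le3n\Big[\frac{\re\zeta}{2}+\frac{(\im\zeta)^2}{4}\Big]
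=O\Big(\frac{n\Gamma g\alpha}{G^2}+\frac{n\Gamma^2\alpha^2}{G^2}\Big).
\]
For $\Gamma\alpha\le g$ the second term is at most the first, as required for Eq.~(\ref{qeta}).

\emph{Nitrogen coherence.}
Exchange the roles of the two nuclei in this argument. Each carbon then contributes to $\mu$ a factor $e^{-\zeta'}$, with $0\le\re\zeta'=O(pG/g)$ and $\im\zeta'=O(p)$. Hence $|1-\mu|=O(\Gamma\alpha/g)$.

We allot a time $1/g\alpha$ to each preparation and readout. Equations~(\ref{readout}) and (\ref{q}) then give $q=O(\Gamma\alpha/g)$, which completes Eq.~(\ref{qeta}). For step 3 we rotate $X_3$ into $Z_3$ and use $n'=n$ rounds with this carbon alone. Then $q$ also bounds $q'$.

\emph{Choice of $\alpha$.}
The whole gate lasts at most $K_0n/g\alpha$, for an absolute constant $K_0$. Choose $\alpha$ between $K_0n/gT$ and twice this value, such that $M$ is an integer. For sufficiently large $K$, the condition $T\ge KnT_0$ makes this possible. It also ensures that $\alpha$ is small and that $\Gamma\alpha\le g$.

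We then have $q=O(n\Gamma/g^2T)$ and $\eta=O(n^2\Gamma/G^2T)$. A union bound gives $P_n(q)\le2^nq^{(n+1)/2}$. Equation~(\ref{budget}) becomes $\varepsilon\le(4q)^{(n+1)/2}+\eta$, which is Eq.~(\ref{main}).

\subsection*{S4. The loop with $\alpha=\pi/2$}

\emph{Carbon coherence.}
For $Z_N=s$, the first rotation leaves the electron in the state $(1+se^{-\Gamma t_0}\sigma_x)/2$. The Hamiltonian is then $B\sigma_x$, with $B=g(Z_1+Z_2+Z_3)$. The state stays diagonal in $\sigma_x$, whose value $x(t)=\pm1$ flips at the rate $\Gamma/2$.

The carbons therefore undergo exactly the random unitary $e^{-iBI}$, with $I=\int_0^\tau x\,dt$. The mean of $I$ is $se^{-\Gamma t_0}(1-e^{-\Gamma\tau})/\Gamma$. By Eq.~(\ref{calib}), the mean rotation in a round is the ideal one.

If $x$ first differs from $s$ at time $t$, then $|I-s\tau|\le2(\tau-t)$. Consequently
\begin{align*}
\operatorname{Var}I&\le\frac{\Gamma t_0}{2}\,4\tau^2+\frac\Gamma2\int_0^\tau4(\tau-t)^2dt\\
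&=2\Gamma\tau^2(t_0+\tau/3).
\end{align*}
The $nM$ loops are independent. A total deviation $J$ from the mean gives the fidelity $\cos^6(gJ)\ge1-3g^2J^2$. This proves the bound on $\eta$ in Eq.~(\ref{explicit}).

\emph{Nitrogen coherence.}
Fix $B$, and write the electron operator multiplying $|s{=}1\rangle\langle s{=}{-1}|$ as $(w+\vec r\cdot\vec\sigma)/2$. Initially $w=r_z=1$. During the first rotation,
\[
\dot w=-2iGr_y,\qquad \dot r_y=-2iGw-\Gamma r_y,\qquad \dot r_z=-\Gamma r_z .
\]
At its end $w=a$, $r_y=-ib$ and $r_z=e^{-\Gamma t_0}$, where
\begin{align*}
a&=e^{-\Gamma t_0/2}\big[\cos\nu t_0+(\Gamma/2\nu)\sin\nu t_0\big],\\
b&=e^{-\Gamma t_0/2}(2G/\nu)\sin\nu t_0,
\end{align*}
and $\nu^2=4G^2-\Gamma^2/4$.

The carbon step rotates $\vec r$ about $x$ by $2B\tau$ and damps it by $e^{-\Gamma\tau}$. The last step repeats the first with $G\to-G$. One loop thus multiplies the nitrogen coherence by
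\[
a^2+be^{-\Gamma\tau}\big(b\cos2B\tau-ie^{-\Gamma t_0}\sin2B\tau\big).
\]

For the parameters of Table~\ref{tab}, both $a^2$ and $|b^2e^{\Gamma t_0}-1|$ are below $3\times10^{-9}$. The phase after $M$ loops is within $6\times10^{-3}$ of the ideal one. As a result, $\re\mu$ is within $10^{-4}$ of $e^{-\Gamma M(\tau+t_0)}$. With single readings of the nitrogen, $\delta=\delta_0$, Eq.~(\ref{q}) gives the second line of Eq.~(\ref{explicit}) to this accuracy.

\emph{Table entries.}
Here $g=\pi\times10^3~{\rm s}^{-1}$, and the duration is
\[
n[M(\tau+2t_0)+2t_0]+n'\pi/4g .
\]
With $k=(n+1)/2$ and $r=(n-k)q/[(k+1)(1-q)]$, a geometric series gives
\[
P_n(q)\le\binom nk\frac{q^k(1-q)^{n-k}}{1-r}.
\]
In both rows $q'\le0.1106$. In the first row $q\le0.120$, and the three terms of Eq.~(\ref{budget}) are at most $3.71\times10^{-4}$, $1.27\times10^{-4}$ and $2.7\times10^{-5}$. In the second row $q\le0.197$, and they are at most $2.24\times10^{-5}$, $6.6\times10^{-6}$ and $5.3\times10^{-7}$.

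\begin{thebibliography}{99}
\bibitem{Taminiau} T. H. Taminiau, J. Cramer, T. van der Sar, V. V. Dobrovitski, and R. Hanson, Nat. Nanotechnol. \textbf{9}, 171 (2014).
\bibitem{Waldherr} G. Waldherr \emph{et al.}, Nature \textbf{506}, 204 (2014).
\bibitem{Bradley} C. E. Bradley \emph{et al.}, Phys. Rev. X \textbf{9}, 031045 (2019).
\bibitem{Chen} Q. Chen, I. Schwarz, and M. B. Plenio, Phys. Rev. Lett. \textbf{119}, 010801 (2017); arXiv:1702.05144.
\bibitem{Jiang} J. Jiang and Q. Chen, arXiv:2201.01567.
\bibitem{Le} N. H. Le, T. Chang, E. Ginossar, and M. Stern, arXiv:2611.25887. For perfect resets and $M$ segments they find $\varepsilon\simeq2\Phi^{3/2}(\Gamma'/g)\sqrt{2/M}$ and $T=2\sqrt{2M\Phi}/g$. Their effective rate is $\Gamma'=5\Gamma/6$ for the noise of Eq.~(\ref{model}).
\bibitem{Nielsen} M. A. Nielsen, Phys. Lett. A \textbf{303}, 249 (2002).
\bibitem{Wesenberg} J. H. Wesenberg, K. M\o lmer, L. Rippe, and S. Kr\"oll, Phys. Rev. A \textbf{75}, 012304 (2007).
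\bibitem{Beenakker} C. W. J. Beenakker, D. P. DiVincenzo, C. Emary, and M. Kindermann, Phys. Rev. Lett. \textbf{93}, 020501 (2004).
\bibitem{Litinski} D. Litinski, Quantum \textbf{3}, 128 (2019).
\bibitem{Aliferis} P. Aliferis and J. Preskill, Phys. Rev. A \textbf{78}, 052331 (2008).
\bibitem{Witzel} W. M. Witzel, M. D. Grace, and D. R. Luhman, arXiv:2607.27527.
\bibitem{Vaknin} Y. Vaknin, S. Jacoby, R. Nevo, A. Kubica, and A. Retzker, arXiv:2607.24907.
\bibitem{Rosenblum} S. Rosenblum \emph{et al.}, Science \textbf{361}, 266 (2018).
\bibitem{Puri} S. Puri \emph{et al.}, Phys. Rev. X \textbf{9}, 041009 (2019).
\bibitem{Song} H. Song, A. Chantasri, B. Tonekaboni, and H. M. Wiseman, arXiv:2205.12567.
\bibitem{Neumann} P. Neumann \emph{et al.}, Science \textbf{329}, 542 (2010).
\bibitem{Felton} S. Felton \emph{et al.}, Phys. Rev. B \textbf{79}, 075203 (2009).
\end{thebibliography}

\end{document}
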